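\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}
\setenumerate{label={\rm (\alph*)}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bT}{\mathbf{T}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\clA}{\mathcal{A}}
\newcommand{\clE}{\mathcal{E}}
\newcommand{\clF}{\mathcal{F}}
\newcommand{\clG}{\mathcal{G}}
\newcommand{\clK}{\mathcal{K}}
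\newcommand{\clL}{\mathcal{L}}
\newcommand{\clN}{\mathcal{N}}
\newcommand{\clO}{\mathcal{O}}
\newcommand{\clP}{\mathcal{P}}
\newcommand{\clR}{\mathcal{R}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\clU}{\mathcal{U}}
\newcommand{\clV}{\mathcal{V}}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Blow-up for the unforced 3D NSE with smooth transport]{Finite time blow-up for the unforced 3D Navier-Stokes equation with smooth transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional Navier-Stokes system on the torus, with no external force and with a divergence-free transport perturbation. The perturbation does no work, so smooth solutions satisfy the usual energy equality. We prove that every non-constant smooth initial velocity, however small, is driven to blow-up within any prescribed time by a transport field which is smooth in space and time, up to and including the singular time. The proof starts from the singularity constructed by OpenAI for the forced equation and removes the force. Its main tool is an exact H\"ormander condition: near suitable states, commutators of two Leray-projected transport operators produce every smooth direction tangent to the energy sphere. The same tool determines the support of the random dynamical system of Cardona, Hofmanov\'a, Nilssen and Rana. With five smooth modes of Brownian or fractional noise of any nonzero intensity, the support at time $T$ is the whole ball allowed by the energy inequality.
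\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Transport noise models unresolved eddies by adding a prescribed field to the velocity that advects a fluid. Such a term neither creates nor destroys kinetic energy, and so Leray's theory of weak solutions survives it. Hofmanov\'a, Leahy and Nilssen \cite{HLN} proved this path by path. Cardona, Hofmanov\'a, Nilssen and Rana \cite{CHNR} then selected a semiflow among the weak solutions and obtained a measurable random dynamical system. For smooth data, no selection would be needed if the solutions stayed smooth. The basic question behind this theory is therefore whether they do.

The known results on the effect of the noise point towards regularity. Flandoli and Luo \cite{FL} showed that a suitable transport noise in the vorticity equation suppresses blow-up with high probability, and Agresti \cite{Agr} recently obtained such a result for noise that transports the velocity. These theorems leave an exceptional set of drivers and do not say whether any driver leads to a singularity.

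Singularities are known for two other modifications of the Navier-Stokes equation. Tao \cite{Tao} obtained blow-up after averaging the nonlinearity. In September 2026, OpenAI \cite{OAI} constructed a blow-up for the true nonlinearity with a smooth external force; see also Lei and Ren \cite{LR1,LR2}. Constantin, Ignatova and Vicol \cite{CIV} proved that the force in this construction can neither vanish near the singular point nor be real analytic. The result does not transfer directly to a transport term. A force may be chosen freely and may supply energy, whereas a transport term is linear in the solution, vanishes where the solution is constant, and supplies none.

The system considered here is
\begin{equation}\label{eq:NS}
\begin{aligned}
\partial_t u+(u-b)\cdot\nabla u+\nabla p&=\Delta u,\\
\nabla\cdot u&=0,\\
u(0)&=u_0,
\end{aligned}
\end{equation}
on the torus $\bT^3$, where the drift $b$ is divergence-free. It is equation (1.1) of \cite{CHNR} with $b=\dot a$. Whatever $b$ is, smooth solutions satisfy
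\begin{equation}\label{eq:energy}
\|u_t\|_{L^2}^2+2\int_0^t\|\nabla u_s\|_{L^2}^2\,ds=\|u_0\|_{L^2}^2 .
\end{equation}
Our first main result, proved as Theorem~\ref{thm:blowup}, is that global regularity fails for \eqref{eq:NS}, even for smooth drifts and small data.

\begin{Theorem*}
Let $u_0$ be a non-constant smooth divergence-free vector field on $\bT^3$ and let $T>0$. There is a divergence-free $b\in C^\infty([0,T]\times\bT^3;\bR^3)$ for which the smooth solution of \eqref{eq:NS} becomes unbounded at a time $T^*\le T$.
\end{Theorem*}

We know of no earlier singularity for \eqref{eq:NS} with a drift that is smooth in space. The concentration mechanism is that of \cite{OAI}, and we quote what we need from that work in Section~\ref{sec:forced}. What we add is a way of replacing the force by transport, and of reaching the singularity from every datum.

The replacement uses the pressure. Let $P$ be the Helmholtz--Leray projection and $L_Xu=P(X\cdot\nabla u)$. If $X$ and $Y$ have disjoint supports, then $X\cdot\nabla$ and $Y\cdot\nabla$ commute, but $L_X$ and $L_Y$ do not. Their commutator is a smoothing operator which moves energy between the two supports. In Theorem~\ref{thm:bracket} we show that every smooth direction $\phi$ tangent to the energy sphere at $u$ is a finite sum
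\[
\phi=\sum_{j=1}^J[L_{X_j},L_{Y_j}]u ,
\]
provided $u$ is close to a field which is a pure strain on some ball. Closeness is needed only in a negative Sobolev norm, and the $Y_j$ are as regular as $\phi$. The representation therefore remains uniform while $u$ blows up.

A rough driver can produce these commutators through its L\'evy area. This already gives a blow-up, Theorem~\ref{thm:area}, which uses only the main theorem of \cite{OAI}. A smooth driver has to produce them by small oscillations. For this we first modify the forced solution so that its error in \eqref{eq:NS} vanishes to infinite order at the singular time. We then follow it by an exact solution, using short pulses whose size also vanishes to infinite order.

The second main result concerns the setting of \cite{CHNR}, in which
\begin{equation}\label{eq:factor}
b_t(x)=\sum_{k=1}^K\sigma_k(x)\dot z^k_t
\end{equation}
and $z$ is a rough path. It is independent of \cite{OAI}. The precise version is Theorem~\ref{thm:support}.

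\begin{Theorem*}
There are five smooth vector fields $\sigma_k$ with the following property. Let $z$ be any nonzero multiple of a fractional Brownian motion in $\bR^5$ with Hurst parameter in $(\frac13,\frac12]$, and let $u_0\ne0$ have zero mean and finite energy. Then, for every $T>0$ and every measurable choice of weak solutions with initial energy $\frac12\|u_0\|_{L^2}^2$, the support of the law of $u_T$ consists of all divergence-free fields $w$ of zero mean with
\[
\|w\|_{L^2}\le e^{-T}\|u_0\|_{L^2}.
\]
\end{Theorem*}

Several of our tools have classical antecedents. The operator $L_X$ is the covariant derivative on the group of volume preserving diffeomorphisms, and the commutators above are values of its curvature \cite{Arn,EM}. Moving along brackets by oscillating controls is standard in geometric control, see \cite{Liu}, and was brought to the additively forced Navier-Stokes equation by Agrachev and Sarychev \cite{AS}. A transitivity result for the linearized two-dimensional equation appears in \cite{PR}. Correcting an error on a sequence of shrinking time intervals is an idea of Lebeau and Robbiano \cite{LeRo}.

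We do not prove blow-up for $b=0$, nor blow-up with positive probability for Brownian noise. Also, the singular drifts that we construct are general smooth fields, and we do not claim that they have the finite form \eqref{eq:factor}.

Section~\ref{sec:notation} fixes the notation and records the results that we quote. Section~\ref{sec:bracket} proves the commutator representation. Section~\ref{sec:support} deduces approximate controllability and the support theorem, and Section~\ref{sec:blowup} constructs the singularities. The energy estimates used along the way are collected in Appendix~\ref{sec:apriori}.

\section{Notation}\label{sec:notation}

Let $\bT^3=(\bR/2\pi\mathbb Z)^3$. For an integer $m$, the Sobolev space $\bW^{m,2}$ carries the norm $|\cdot|_m$ with Fourier weight $\max(1,|n|)^m$, normalized so that $|\cdot|_0$ is the $L^2$ norm. The $L^2$ pairing is $(\cdot,\cdot)$. We write $\bH^m$ for the real divergence-free fields in $\bW^{m,2}$ \emph{with zero mean}, and $\bH^\infty=\bigcap_m\bH^m$. The space of smooth real divergence-free fields of arbitrary mean is $\clV$. The matrix $\nabla u$ has entries $(\nabla u)_{ia}=\partial_iu_a$, and repeated spatial indices are summed. A smooth function is \emph{flat} on a set if it vanishes there together with all its derivatives. The symbol $\les$ denotes inequality up to a constant.

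\begin{Definition}
Let $D=\operatorname{diag}(1,0,-1)$. A field $u\in\bH^0$ is \emph{strained} if $\nabla u=\kappa D$ on some open ball, for some constant $\kappa\neq0$.
\end{Definition}

Since $Dx=\curl A_D$ for $A_D(x)=(0,-x_1x_3,0)$, cutting off $A_D$ gives smooth strained fields supported in any given ball.

\subsection{Helmholtz--Leray projection and transport operators}

Let $P$ be the orthogonal projection onto $\bH^0$. For divergence-free $X$ we set $L_Xu=P(X\cdot\nabla u)$. For solutions of zero mean, \eqref{eq:NS} becomes
\begin{equation}\label{eq:proj}
\partial_tu=\Delta u+L_{b-u}u .
\end{equation}
The operator $L_X$ is skew-symmetric, and
\begin{equation}\label{eq:product}
|L_Xu|_m\les|X|_{\max(m,2)}|u|_{m+1},\qquad m\ge0 .
\end{equation}
Let $X\in\clV$. As $P$ commutes with derivatives, the $\bH^m$ inner product of $L_Xu$ and $u$ is $O(|u|_m^2)$. By Galerkin approximation, $L_X$ therefore generates an orthogonal group $e^{sL_X}$ on $\bH^0$ which is bounded on each $\bH^m$, locally uniformly in $s$.

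Let $G$ be the Green function of $\Delta$ on $\bT^3$. It is real analytic away from $0$, and near $0$ it differs from $G_0(x)=-1/(4\pi|x|)$ by a smooth function. We have
\[
L_Xu=X\cdot\nabla u-\nabla h_X[u],\qquad h_X[u]:=\partial_i\partial_aG*(X_iu_a).
\]
The function $h_X[u]$ is harmonic outside $\supp X$. If $K$ is compact and disjoint from $\supp X$, then
\begin{equation}\label{eq:hsmooth}
\|h_X[u]\|_{C^k(K)}\le C(k,m,X,K)\,|u|_{-m}\qquad\text{for all }k,m\ge0 .
\end{equation}

\subsection{Definition of solutions}\label{sec:solutions}

For smooth $b$ and $u_0$, equation \eqref{eq:NS} has a unique maximal smooth solution, which continues as long as it stays bounded. The proof is the same as for $b=0$, see \cite{Tem}. A \emph{Leray solution} is a weakly continuous $u:[0,T]\to\bH^0$ in $L^2(0,T;\bH^1)$ which solves \eqref{eq:proj} in distributions and satisfies \eqref{eq:energy} with ``$\le$'' for every $t$. For any $u$ obeying this inequality and any $w\in\bH^0$ we put
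\begin{equation}\label{eq:relative}
\clE_t(u\,|\,w):=|u_0|_0^2-2\int_0^t|\nabla u_s|_0^2\,ds-2(u_t,w)+|w|_0^2\ \ge\ |u_t-w|_0^2 .
\end{equation}

Suppose now that $b$ has the form \eqref{eq:factor}, with $z$ lifted to a geometric $\alpha$-H\"older rough path $\bZ$, $\alpha\in(\frac13,\frac12]$. By a \emph{weak solution} we mean the velocity component of a solution in the sense of \cite[Definition 2.5]{CHNR} with initial energy $\frac12|u_0|_0^2$. We use three facts about them.
\begin{enumerate}[label={\rm (R\arabic*)}]
\item\label{R1} They preserve the mean and satisfy the energy inequality between times $s\le t$, for $s=0$ and for almost every $s$.
\item\label{R2} If $\bZ^n\to\bZ$ and $u^n$ are weak solutions driven by $\bZ^n$ with the same datum, then a subsequence converges in $C([0,T];\bH^{-1})$ to a weak solution driven by $\bZ$. This is \cite[Theorem 3.3]{CHNR}.
\item\label{R3} If $\bZ$ is the canonical lift of a smooth path, then weak solutions are Leray solutions. To see this, sum their defining expansion over a fine partition. The second level terms are $O(|t-s|^2)$, and the remainder has finite variation of an order less than one, so both disappear in the limit.
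\end{enumerate}

\subsection{The forced singularity}\label{sec:forced}

The next two statements are quoted without proof. They are used only in Section~\ref{sec:blowup}.

\begin{Theorem}[{\cite[Theorem 1.1]{OAI}}]\label{thm:OAI}
There are $f\in C_c^\infty((0,\infty)\times\bR^3;\bR^3)$ and smooth $v,\pi$ on $[0,1)\times\bR^3$, supported in a fixed compact subset of $\bR^3$, such that
\[
\partial_tv+v\cdot\nabla v+\nabla\pi=\Delta v+f,\qquad\nabla\cdot v=0,\qquad
\sup_{t<1}\|v_t\|_{L^2}<\infty,\qquad\limsup_{t\uparrow1}\|v_t\|_{L^\infty}=\infty .
\]
\end{Theorem}

\begin{Proposition}[{\cite{OAI}}]\label{prop:OAI}
The solution constructed for Theorem~\ref{thm:OAI} has the following properties.
\begin{enumerate}
\item The force $f$ is flat at $(t,x)=(1,0)$.
\item Each space-time derivative of $v$ is bounded by $C(|x|+1-t)^{-C}$, with $C$ depending on the derivative. In particular $v$ extends smoothly to $t=1$ for $x\ne0$.
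\item In cylindrical coordinates $(r,\vartheta,x_3)$ one has $v_1(x)=c\,r^{-\gamma}e_\vartheta$ for all small $x$ with $r>|x_3|$, where $c\neq0$ and $\gamma>1$.
\end{enumerate}
\end{Proposition}

Items (a) and (c) come from \cite[Theorem 3.1]{OAI}, since the localization in \cite[Section 10]{OAI} does not change the fields near the singular point. The exterior swirl in (c) is also written out in \cite[Section 1]{LR1}. Item (b) collects bounds from the construction. Away from the singular point, see \cite[Theorem 3.1 and the proof of Lemma 10.2]{OAI}. In the exterior region it follows from the explicit formula for the swirl. In the remaining region the similarity scale of \cite{OAI} is bounded below by a power of $|x|+1-t$, and every derivative of the summed velocity is bounded by a negative power of that scale \cite[Sections 5 and 9]{OAI}.

We move this solution to the torus. Given $T,\eta>0$, replace $v$ by $\ell^{-1}v(1+\ell^{-2}(t-T),x/\ell)$ and rescale $\pi$ and $f$ accordingly. For small $\ell$ the three fields are defined on an interval $[t_0,T)$ with $t_0>0$, they are supported in $\{|x|<1\}\subset\bT^3$, and $|v_t|_0\le\eta$. Proposition~\ref{prop:OAI} holds with $T$ in place of $1$. Since $\partial_tv$ is bounded in $\bH^{-3}$, the field $v_t$ converges in $\bH^{-1}$ to some $v_T\in\bH^0$. Finally, we fix a strained $\rho\in\bH^\infty$ supported in $\{|x|>1\}$ with $|\rho|_0\le\eta$. Then
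\begin{equation}\label{eq:ustar}
v_T+\rho\quad\text{is strained.}
\end{equation}

\section{Bracket generation}\label{sec:bracket}

Throughout this section $u_*\in\bH^0$ satisfies $\nabla u_*=\kappa D$ on a ball $B$, with $\kappa\ne0$, and
\[
\clO=\{u\in\bH^0:\ |u-u_*|_{-1}\le\eps_0\}
\]
for a small $\eps_0>0$. Continuity on $\clO$ always refers to the norm $|\cdot|_{-1}$.

Let $X,Y\in\clV$ have disjoint supports and let $u,\psi\in\bH^\infty$. Near $\supp Y$ we have $L_Xu=-\nabla h_X[u]$, so $(L_YL_Xu,\psi)=-(Y,\nabla^2h_X[u]\,\psi)$. Moreover $(L_XL_Yu,\psi)=(L_YL_X\psi,u)$. Hence $[L_X,L_Y]u=\clK(X,Y)u$, where
\begin{equation}\label{eq:K}
(\clK(X,Y)u,\psi):=(Y,\nabla^2h_X[u]\,\psi)-(Y,\nabla^2h_X[\psi]\,u).
\end{equation}
If $Y$ is supported in a fixed compact set disjoint from $\supp X$, then \eqref{eq:hsmooth} gives
\begin{equation}\label{eq:back}
|(Y,\nabla^2h_X[\psi]\,u)|\le C_m|Y|_1|u|_{-1}|\psi|_{-m}\qquad\text{for every }m\ge 0 .
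\end{equation}
Thus \eqref{eq:K} defines a continuous operator $\clK(X,Y):\bH^{-1}\to\bH^\infty$.

\subsection{Symbols on the null cone}

For a $3\times3$ matrix $N$ let $\mu_N(\xi)=N\xi\times\xi$, a vector of quadratic polynomials. For a scalar function $h$,
\begin{equation}\label{eq:curl}
\curl(\nabla^2h\,\psi)=\nabla\psi_a\times\nabla\partial_ah=\mu_{\nabla\psi}(\partial)h,
\end{equation}
where the derivatives in the last expression act only on $h$. If $X=\curl C$ and $u$ is smooth near $\supp C$, an integration by parts gives
\begin{equation}\label{eq:hC}
h_X[u](x)=\int C(y)\cdot\big(\mu_{\nabla u(y)}(\partial)G\big)(x-y)\,dy,\qquad x\notin\supp C .
\end{equation}
We note that $\mu_D(\xi)=(\xi_2\xi_3,-2\xi_1\xi_3,\xi_1\xi_2)$. Let $\clN=\{\xi\in\bC^3:\xi\cdot\xi=0\}$, and recall that the polynomial $\xi\cdot\xi=\xi_1^2+\xi_2^2+\xi_3^2$ is irreducible over $\bC$.

\begin{Lemma}\label{lem:cone}
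Let $q$ be a polynomial and $N$ a complex traceless matrix.
\begin{enumerate}
\item If $q(\partial)G_0$ vanishes on a non-empty open set, then $\xi\cdot\xi$ divides $q$. For homogeneous $q$ the same is true with $G$ in place of $G_0$.
\item If $\mu_N=0$ on $\clN$, then $N=0$.
\item If $\mu_N\otimes\mu_D=\mu_D\otimes\mu_N$ on $\clN$, then $N$ is a multiple of $D$.
\end{enumerate}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:cone}]
(a) By analyticity, $q(\partial)G_0$ is supported at the origin, so it equals $q_1(\partial)\delta_0$ for a polynomial $q_1$. Applying $\Delta$ yields $q=(\xi\cdot\xi)q_1$. In the periodic case $q(\partial)G$ vanishes away from the origin, and $\ell^{1+\deg q}(q(\partial)G)(\ell x)\to q(\partial)G_0(x)$ as $\ell\to0$.

(b) Every nonzero vector in $\clN$ is an eigenvector of $N$. Being irreducible, $\clN$ lies in a single eigenspace. Since $\clN$ spans $\bC^3$, the matrix $N$ is scalar, hence zero.

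(c) The vector $\mu_D$ vanishes only on the coordinate axes, which meet $\clN$ only at $0$. Therefore $\mu_N=c(\xi)\mu_D$ on $\clN\setminus\{0\}$, where $c$ is a holomorphic function on the projective conic defined by $\clN$. This conic is a Riemann sphere, so $c$ is constant. Now apply (b) to $N-cD$.
\end{proof}

\subsection{Ellipticity and rigidity}

We first show that the first term in \eqref{eq:K} determines $\nabla\psi$.

\begin{Lemma}[Ellipticity]\label{lem:elliptic}
If $\eps_0$ is small, there are $X_1,\dots,X_{J_0}\in\clV$ supported in $B$, compact sets $K_j$ disjoint from $\supp X_j$, and, for $u\in\clO$, smooth maps $Q_j[u]:\bT^3\to\clL(\bR^3,\bR^{3\times3})$ supported in $K_j$, such that
\begin{equation}\label{eq:recover}
\nabla\psi=\sum_{j=1}^{J_0}Q_j[u]\curl\big(\nabla^2h_{X_j}[u]\,\psi\big)
\end{equation}
for every divergence-free distribution $\psi$. The maps $u\mapsto Q_j[u]$ are bounded and continuous from $\clO$ to every $C^k$.
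\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:elliptic}]
Fix $x\in\bT^3$ and a ball $B'\subset B$ whose closure does not contain $x$. We claim that the matrices $\nabla^2h_X[u_*](x)$, with $X=\curl C$ and $C\in C_c^\infty(B')$, fill the space of traceless symmetric matrices. Let $S$ be traceless, symmetric and orthogonal to all of them. By \eqref{eq:hC}, $q(\partial)G=0$ on $x-B'$ for $q=(\xi\cdot S\xi)\xi_1\xi_2$. By Lemma~\ref{lem:cone}(a), $\xi\cdot\xi$ divides $\xi\cdot S\xi$. Hence $S$ is scalar, and so $S=0$.

Choose five such fields $X_j$ whose Hessians form a basis at $x$. By \eqref{eq:hsmooth}, the matrices $\nabla^2h_{X_j}[u](x')$ are still a basis, uniformly for $x'$ near $x$ and $u$ near $u_*$. The linear map
\[
\Theta(x'):\ N\mapsto\big(\mu_N(\partial)h_{X_j}[u](x')\big)_{j=1}^5
\]
is then injective on traceless matrices. Indeed, $\mu_N(\partial)h$ is a linear function of $\nabla^2h$. If this function vanishes on a basis, it vanishes at the complex traceless matrices $\xi\otimes\xi$, $\xi\in\clN$, where its value is $\mu_N(\xi)$. So $N=0$ by Lemma~\ref{lem:cone}(b).

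By \eqref{eq:curl}, the left inverse $(\Theta^*\Theta)^{-1}\Theta^*$ gives \eqref{eq:recover} near $x$. A finite partition of unity gives it everywhere. The dependence on $u$ is controlled by \eqref{eq:hsmooth}.
\end{proof}

The next lemma says that conservation of energy is the only linear constraint on the commutators.

\begin{Lemma}[Rigidity]\label{lem:rigid}
Let $\psi\in\bH^{-1}$ satisfy $(\clK(X,Y)u_*,\psi)=0$ for all $X,Y\in\clV$ with disjoint supports. Then $\psi$ is a multiple of $u_*$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:rigid}]
Taking for $Y$ the curl of a test function in \eqref{eq:K}, we obtain
\begin{equation}\label{eq:rigid}
\curl\big(\nabla^2h_X[u_*]\,\psi\big)=\curl\big(\nabla^2h_X[\psi]\,u_*\big)\qquad\text{outside }\supp X .
\end{equation}
Together with \eqref{eq:recover} this gives
\begin{equation}\label{eq:rigid2}
\nabla\psi=\sum_{j=1}^{J_0}Q_j[u_*]\curl\big(\nabla^2h_{X_j}[\psi]\,u_*\big).
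\end{equation}
In particular, $\psi$ is smooth in $B$. Let $x\neq y$ be points of $B$. Insert \eqref{eq:curl} and \eqref{eq:hC} in \eqref{eq:rigid}, and let $C$ concentrate at $y$. The result is
\[
\Big(\big(\mu_{\nabla\psi(x)}\otimes\mu_D-\mu_D\otimes\mu_{\nabla\psi(y)}\big)(\partial)G\Big)(x-y)=0 .
\]
Put $y=x-\ell x'$, multiply by $\ell^5$ and let $\ell\to0$. With $N=\nabla\psi(x)$ we find that $(\mu_N\otimes\mu_D-\mu_D\otimes\mu_N)(\partial)G_0$ vanishes at every $x'\neq0$. By Lemma~\ref{lem:cone}(a) and (c), $\nabla\psi=c(x)D$ in $B$. Then $\psi_1$ depends only on $x_1$ and $\psi_3$ only on $x_3$, so $c=\partial_1\psi_1=-\partial_3\psi_3$ is constant.

The field $u_*$ itself satisfies the hypothesis, by \eqref{eq:K}. After subtracting a multiple of it, we may assume that $\nabla\psi=0$ in $B$. Then $X_j\cdot\nabla\psi=0$, and so $h_{X_j}[\psi]=0$, for all $j\le J_0$. Now \eqref{eq:rigid2} shows that $\nabla\psi=0$ on $\bT^3$, whence $\psi=0$.
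\end{proof}

\subsection{A right inverse}

We can now prove the commutator representation.

\begin{Theorem}\label{thm:bracket}
Let $u_*\in\bH^0$ be strained. There are $\eps_0>0$, fields $X_1,\dots,X_J\in\clV$ and, for $u\in\clO$, linear maps $Y_j[u]:\bH^\infty\to\clV$ with the following properties.
\begin{enumerate}
\item For every $m\ge1$, the map $u\mapsto Y_j[u]$ is bounded and continuous from $\clO$ to $\clL(\bH^m,\bW^{m,2})$.
\item If $u\in\clO\cap\bH^\infty$, $\phi\in\bH^\infty$ and $(\phi,u)=0$, then
\[
\phi=\sum_{j=1}^J\big[L_{X_j},L_{Y_j[u]\phi}\big]u .
\]
\end{enumerate}
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm:bracket}]
For $j\le J_0$ let $E_j[u]\phi=\curl\big(Q_j[u]^*\nabla(-\Delta)^{-1}\phi\big)$. This is an operator of order zero, whose values are divergence-free and supported in $K_j$. Pairing \eqref{eq:recover} with $\nabla(-\Delta)^{-1}\phi$ gives
\[
(\phi,\psi)=\sum_{j\le J_0}\big(E_j[u]\phi,\nabla^2h_{X_j}[u]\,\psi\big).
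\]
Therefore, by \eqref{eq:K} and \eqref{eq:back},
\[
\sum_{j\le J_0}\clK(X_j,E_j[u]\phi)u=\phi-\clS[u]\phi,
\]
where $u\mapsto\clS[u]$ is bounded and continuous from $\clO$ to $\clL(\bH^1,\bH^m)$ for every $m$. In particular $I-\clS[u_*]$ is a Fredholm operator of index zero on $\bH^1$.

Fix $e\in\bH^\infty$ with $(e,u_*)\neq0$. By Lemma~\ref{lem:rigid}, the vectors $\clK(X,Y)u_*$ and $e$ span a dense subspace of $\bH^1$. This subspace contains a complement of the range of $I-\clS[u_*]$, onto which we can map the kernel isomorphically. Hence there are pairs $X_j,\hat Y_j\in\clV$ with disjoint supports, $J_0<j\le J$, and bounded functionals $l_0,l_j$ on $\bH^1$ such that, with
\[
\clF[u]\phi=l_0(\phi)e+\sum_{j>J_0}l_j(\phi)\clK(X_j,\hat Y_j)u,
\]
the operator $I-\clS[u]+\clF[u]$ is invertible on $\bH^1$ for $u=u_*$. Decrease $\eps_0$ so that it is uniformly invertible, and $(e,u)\ne0$, for all $u\in\clO$.

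Let $\phi'=(I-\clS[u]+\clF[u])^{-1}\phi$. The identity $\phi'=\phi+(\clS[u]-\clF[u])\phi'$ shows that the inverse is bounded on every $\bH^m$, $m\ge1$, uniformly and continuously in $u$. Define
\[
Y_j[u]\phi=E_j[u]\phi'\quad(j\le J_0),\qquad Y_j[u]\phi=l_j(\phi')\hat Y_j\quad(j>J_0).
\]
Then (a) holds, and for smooth $u$ we have $\phi=\sum_j[L_{X_j},L_{Y_j[u]\phi}]u+l_0(\phi')e$. The commutators are skew-symmetric. If $(\phi,u)=0$, pairing with $u$ therefore gives $l_0(\phi')=0$, which is (b).
\end{proof}

\section{Support of the random dynamical system}\label{sec:support}

Let $\sigma_1,\sigma_2,\sigma_3$ be the constant coordinate fields. Let $\sigma_4,\sigma_5\in\bH^\infty$ be any fields whose Fourier coefficients at each $n\ne0$ form a basis of $\{\xi\in\bC^3:\xi\cdot n=0\}$. We denote by $\clG$ the group generated by the operators $e^{sL_{\sigma_k}}$, $s\in\bR$, $k\le5$.

\subsection{Approximate controllability}

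\begin{Lemma}[Transitivity]\label{lem:trans}
For every $u_0\in\bH^0\setminus\{0\}$, the orbit $\clG u_0$ is dense in the sphere of radius $|u_0|_0$ in $\bH^0$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:trans}]
The function $d(u)=\operatorname{dist}(u,\clG u_0)$ is $1$-Lipschitz on $\bH^0$ and invariant under $\clG$. Let
\[
\mathfrak g=\{X\in\clV:\ d\circ e^{sL_X}=d\ \text{ for all }s\}.
\]
It suffices to test this identity on smooth $u$. For such $u$ we have $e^{sL_{X+Y}}u=e^{sL_X}e^{sL_Y}u+O(s^2)$. So if $X,Y\in\mathfrak g$, the function $s\mapsto d(e^{sL_{X+Y}}u)$ has zero derivative everywhere. Thus $\mathfrak g$ is a vector space. It is closed in $C^\infty$ by Duhamel's formula. It is invariant under translations, because these belong to $\clG$. Hence it contains the convolutions of $\sigma_4$ and $\sigma_5$ with all real trigonometric polynomials, as well as the constants. It follows that $\mathfrak g=\clV$.

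Let $u$ be smooth and strained, and let $\phi\in\bH^\infty$ be orthogonal to $u$. Write $\phi=\sum_j[L_{X_j},L_{Y_j}]u$ by Theorem~\ref{thm:bracket}. Taylor's formula gives
\[
\Big(\prod_je^{sL_{X_j}}e^{sL_{Y_j}}e^{-sL_{X_j}}e^{-sL_{Y_j}}\Big)u=u+s^2\phi+O(s^3),
\]
and so $d(u+s^2\phi)=d(u)+O(s^3)$. Consequently $d$ is constant along every smooth path of smooth strained fields on a sphere.

Any $u=\curl A\in\bH^\infty$ can be made equal to $Dx$ near $0$ by adding $\curl\big(\chi(\cdot/\ell)(A_D-A+A(0))\big)$, where $\chi$ is a cutoff function. This correction tends to zero in $\bH^0$ as $\ell\to0$. After normalization, any two points of the sphere are therefore approximated by smooth points of the sphere whose gradients are positive multiples of $D$ on a common ball. The normalized segment between these consists of strained fields. So $d$ is constant on the sphere, and it vanishes at $u_0$.
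\end{proof}

Running elements of $\clG$ quickly turns this into a statement about \eqref{eq:proj}.

\begin{Proposition}\label{prop:steer}
Let $T,\eps>0$, $u_0\in\bH^0$ and $w\in\bH^\infty$, with $0<|w|_0<e^{-T}|u_0|_0$. There is a drift \eqref{eq:factor} with $\dot z\in C_c^\infty((0,T);\bR^5)$ such that every Leray solution starting from $u_0$ satisfies $\clE_T(u\,|\,w)\le\eps$.
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{prop:steer}]
Choose an integer $n$ with $e^{-n^2T}|u_0|_0<|w|_0$. By the intermediate value theorem, there is a shear flow
\[
\Sigma_t=\big(0,\,0,\,c_1e^{-t}\sin x_1+c_2e^{-n^2t}\sin nx_1\big)
\]
with $|\Sigma_0|_0=|u_0|_0$ and $|\Sigma_T|_0=|w|_0$. It solves \eqref{eq:proj} with $b=0$. Given $\eta>0$, Lemma~\ref{lem:trans} provides $g,g'\in\clG$ with $|u_0-g^{-1}\Sigma_0|_0\le\eta$ and $|g'\Sigma_T-w|_0\le\eta$.

Moving one coordinate of $z$ at a time, we find a drift supported in $(0,\delta)\cup(T-\delta,T)$ for which the solution of $\partial_tg_t=L_{b_t}g_t$, $g_0=g^{-1}$, equals the identity on $[\delta,T-\delta]$ and $g'$ at time $T$. Changing $\delta$ only reparametrizes time. Hence $U_t=g_t\Sigma_t$ is bounded in every $\bH^m$, uniformly in $\delta$. Its residual in \eqref{eq:proj} is $g_t\Delta\Sigma_t-\Delta U_t+L_{U_t}U_t$, which is bounded uniformly in $\delta$ and vanishes on $[\delta,T-\delta]$.

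For small $\delta$, Lemma~\ref{lem:relative} gives $\clE_T(u\,|\,U_T)\le C\eta^2$, where $C$ depends only on $\Sigma$ and $T$. Replacing $U_T$ by $w$ changes the left hand side by at most $2|u_0|_0\eta$. It remains to choose $\eta$ small.
\end{proof}

\subsection{The support theorem}

The hypothesis of the next theorem holds for every nonzero multiple of the Stratonovich Brownian rough path, and of the fractional Brownian rough path with Hurst parameter in $(\alpha,\frac12]$; see \cite[Chapters 13 and 15]{FV}. The conclusion applies in particular to the random dynamical system of \cite[Theorem 4.4]{CHNR}.

\begin{Theorem}\label{thm:support}
Let $\alpha\in(\frac13,\frac12)$, and let $\bZ$ be a random geometric $\alpha$-H\"older rough path in $\bR^5$ whose law has the canonical lift of every smooth path in its support. Let $u_0\in\bH^0\setminus\{0\}$, and let $\omega\mapsto u(\omega)$ be a measurable family of weak solutions of \eqref{eq:NS}, \eqref{eq:factor} driven by $\bZ(\omega)$. Then, for every $T>0$, the support of the law of $u_T$ in $\bH^0$ is the closed ball of radius $e^{-T}|u_0|_0$ about the origin.
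\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm:support}]
By \ref{R1} and the Poincar\'e inequality, $u_T$ lies in the ball. Conversely, let $w$, $\eps$ and $z$ be as in Proposition~\ref{prop:steer}. Such $w$ are dense in the ball. It therefore suffices to find a neighborhood of the lift of $z$ on which all weak solutions satisfy $|u_T-w|_0^2\le2\eps$.

If there were none, we would find weak solutions $u^n$ with $|u_T^n-w|_0^2>2\eps$ whose drivers converge to that lift. By \ref{R2} and \ref{R3}, a subsequence converges to a Leray solution $u$ driven by $z$, in $C([0,T];\bH^{-1})$ and weakly in $L^2(0,T;\bH^1)$. The dissipation is lower semicontinuous, so \eqref{eq:relative} gives
\[
2\eps\le\limsup_n\clE_T(u^n\,|\,w)\le\clE_T(u\,|\,w)\le\eps,
\]
a contradiction.
\end{proof}

\begin{Remark}
For $q>2$ and $R>0$, the set $\{\|w\|_{L^q}>R\}$ is open in $\bH^0$ and meets the ball. Hence $\|u_T\|_{L^3}$ exceeds every level with positive probability, however small the nonzero datum and the noise are.
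\end{Remark}

\section{Finite time blow-up}\label{sec:blowup}

In this section $v,\pi,f,\rho$ are the fields on $[t_0,T)\times\bT^3$ from Section~\ref{sec:forced}. We move $t_0$ closer to $T$ whenever this is convenient.

\subsection{Pure area drivers}

A rough path with vanishing first level acts in the formulation of \cite{HLN,CHNR} through commutators of the operators $L_{\sigma_k}$. If the vector fields may depend on time, the resulting equation is
\begin{equation}\label{eq:area}
\partial_tu=\Delta u-L_uu+\sum_{j=1}^J[L_{X_j},L_{Y_j(t)}]u .
\end{equation}
Its smooth solutions satisfy \eqref{eq:energy}. The following result does not use Proposition~\ref{prop:OAI}.

\begin{Theorem}\label{thm:area}
There are $X_j\in\clV$, $Y_j\in C([t_0,T];\clV)$ and a smooth solution of \eqref{eq:area} on $[t_0,T)$ which is unbounded as $t\uparrow T$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm:area}]
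Let $u_t=v_t+\kappa(t)\rho$. The two summands have disjoint supports, so
\[
\phi:=\partial_tu-\Delta u+L_uu=P\big(f+\dot\kappa\rho-\kappa\Delta\rho+\kappa^2\rho\cdot\nabla\rho\big),\qquad
(\phi,u)=(f,v)+\kappa\dot\kappa|\rho|_0^2+\kappa^2|\nabla\rho|_0^2 .
\]
The condition $(\phi,u)=0$ is a linear differential equation for $\kappa^2$, with a source that is continuous up to $T$. We solve it with $\kappa(T)=1$. Near $T$ the function $\kappa$ is positive and $C^1$, so $\phi\in C([t_0,T];\bH^m)$ for all $m$. Moreover $u_t\to v_T+\rho$ in $\bH^{-1}$. By \eqref{eq:ustar} we can apply Theorem~\ref{thm:bracket} and take $Y_j(t)=Y_j[u_t]\phi_t$.
\end{proof}

\subsection{Formal solutions}

We turn to smooth drifts.

\begin{Definition}\label{def:formal}
A \emph{formal solution} is a pair $V\in C^\infty([t_0,T);\bH^\infty)$, $b^0\in C^\infty([t_0,T];\clV)$ such that, as $t\uparrow T$,
\begin{enumerate}
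\item $|V_t|_5\le(T-t)^{-A}$ for some $A\ge1$;
\item $|\partial_tV-\Delta V-L_{b^0-V}V|_5=O((T-t)^M)$ for every $M$;
\item $V_t$ converges in $\bH^{-1}$ to a strained field $u_*$.
\end{enumerate}
\end{Definition}

The pair $(v+\rho,0)$ satisfies (a) and (c), with $u_*=v_T+\rho$. Its force, however, is flat only at the point $(T,0)$, and (b) requires flatness on the whole slice $t=T$. Correcting the Taylor series in time creates a pressure gradient which need not be flat at the origin, where it would interact with the singular field $v$. The next lemma cancels this pressure by a drift.

\begin{Lemma}\label{lem:moment}
Let $u_*=v_T+\rho$, and let $F$ be a smooth vector field on $\bT^3$ which has zero mean and is flat at $0$. There is $\beta\in\clV$, flat at $0$, such that $P(F-\beta\cdot\nabla u_*)$ is smooth and flat at $0$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:moment}]
Let $\Xi=c\,r^{-\gamma}e_\vartheta$ be the swirl from Proposition~\ref{prop:OAI}(c), and fix a ball $B'\subset\bR^3$ with closure in $\{r>|x_3|\}$. For $C\in C_c^\infty(B')$ and small $\ell$ put $X_\ell=(\curl C)(\cdot/\ell)$. Then $u_*=\Xi$ near $\supp X_\ell$. By \eqref{eq:hC} and homogeneity, as $\ell\to0$,
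\begin{equation}\label{eq:zoom}
\ell^\gamma h_{X_\ell}[u_*](\ell x)\ \longrightarrow\ \int C(y)\cdot\big(\mu_{\nabla\Xi(y)}(\partial)G_0\big)(x-y)\,dy
\end{equation}
smoothly near $x=0$. Let $\clP_n$ be the space of harmonic polynomials of degree at most $n$ without constant term. Taking the Taylor terms of degrees $1,\dots,n$ on the two sides of \eqref{eq:zoom} defines linear maps $\Theta_{n,\ell}$ and $\Theta_{n,0}$ from $C_c^\infty(B')$ to $\clP_n$.

We claim that $\Theta_{n,0}$ is onto. Every functional on $\clP_n$ has the form $p\mapsto q(\partial)p(0)$ with $q\in\clP_n$. If it annihilates the range, then
\[
\big((q\,\mu_{\nabla\Xi(y)})(\partial)G_0\big)(-y)=0\qquad\text{for }y\in B'.
\]
The third row and column of $\nabla\Xi$ vanish, and its upper $2\times2$ block has determinant $-\gamma c^2r^{-2\gamma-2}\ne0$. The first two components of the last identity therefore give $(\xi_1\xi_3q)(\partial)G_0=0$ on $-B'$. By Lemma~\ref{lem:cone}(a), $\xi\cdot\xi$ divides the harmonic polynomial $q$. So $q=0$, and the claim follows.

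For small $\ell$, the map $\Theta_{n,\ell}$ thus has a right inverse with values in a fixed finite-dimensional space, bounded uniformly in $\ell$. Given a homogeneous $p\in\clP_n$ of degree $n$, apply this inverse to $\ell^{\gamma+n}p$. We obtain $X\in\clV$, vanishing near $0$, with
\begin{equation}\label{eq:multipole}
h_X[u_*]=\mathrm{const}+p+O(|x|^{n+1}),\qquad\|X\|_{C^k}\les\ell^{\gamma+n-k},\qquad\|X\cdot\nabla u_*\|_{C^k}\les\ell^{n-1-k}.
\end{equation}

We now choose $X^{1},X^{2},\dots$ inductively so that
\[
H_n=\Delta^{-1}\dv F-\sum_{i\le n}h_{X^{i}}[u_*]
\]
has no Taylor terms of degrees $1,\dots,n$ at $0$. This is possible by \eqref{eq:multipole}, since $\Delta H_{n-1}$ is flat at $0$ and so the Taylor terms of $H_{n-1}$ are harmonic. For $n\ge2$ we take $\ell$ so small that $X^{n}$ and $X^{n}\cdot\nabla u_*$ have $C^{n-2}$ norm at most $2^{-n}$. Then $\beta=\sum_nX^{n}$ and $\beta\cdot\nabla u_*$ converge in $C^\infty$ and are flat at $0$. Moreover $H_n$ converges in $C^\infty$ to a function $H$ with $\nabla H$ flat at $0$. Since $P(F-\beta\cdot\nabla u_*)=F-\beta\cdot\nabla u_*-\nabla H$, the proof is complete.
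\end{proof}

\begin{Proposition}\label{prop:formal}
For all $T,\eta>0$ there is a formal solution with $|V_t|_0\le3\eta$ and $\limsup_{t\uparrow T}\|V_t\|_{L^\infty}=\infty$.
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{prop:formal}]
Let $V^0=v+\rho$. We look for $V=V^0+w$, where $w$ and $b^0$ are smooth up to $t=T$ and flat at $(T,0)$, and $w_t\in\bH^\infty$. The residual in Definition~\ref{def:formal}(b) is then $P\clR$, with
\[
\clR=f+\rho\cdot\nabla\rho-\Delta\rho+\partial_tw-\Delta w+V^0\cdot\nabla w+w\cdot\nabla V^0+w\cdot\nabla w-b^0\cdot\nabla(V^0+w).
\]
By Proposition~\ref{prop:OAI}(a) and (b), for any such $w$ and $b^0$ the field $\clR$ is smooth on $[t_0,T]\times\bT^3$ and flat at $(T,0)$. It has zero mean.

Let $w^{(j)}$ and $b^{(j)}$ denote the $j$-th time derivatives of $w$ and $b^0$ at $T$, and take $w^{(0)}=0$. Then
\[
\partial_t^j\clR|_{t=T}=w^{(j+1)}+F_j-b^{(j)}\cdot\nabla u_*,
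\]
where $F_j$ depends only on $w^{(0)},\dots,w^{(j)}$ and $b^{(0)},\dots,b^{(j-1)}$. Applying the previous paragraph to the corresponding Taylor polynomials, we see that $F_j$ is smooth, flat at $0$ and of zero mean. We choose $b^{(j)}$ by Lemma~\ref{lem:moment} and set $w^{(j+1)}=-P(F_j-b^{(j)}\cdot\nabla u_*)$. Both fields are flat at $0$, so the induction continues.

Borel's lemma, applied with cutoffs in time only, gives divergence-free $w$ and $b^0$ with these derivatives, and $w$ has zero mean. All time derivatives of the smooth field $P\clR$ vanish at $t=T$, which proves (b). Property (a) follows from Proposition~\ref{prop:OAI}(b), and (c) from \eqref{eq:ustar}. The remaining assertions hold near $T$ because $w_T=0$.
\end{proof}

\subsection{Correction step}

Fix a formal solution $(V,b^0)$ with limit $u_*$, and let $\eps_0$, $\clO$, $X_j$, $Y_j[\cdot]$ be given by Theorem~\ref{thm:bracket}. A strained field is not real analytic, since its gradient cannot be a nonzero constant on all of $\bT^3$. So $u_*$ has nonzero projections $\Pi_1u_*$, $\Pi_2u_*$ onto two eigenspaces of $-\Delta$, with integer eigenvalues $\nu_1\ne\nu_2$. We decrease $\eps_0$ so that $|\Pi_iu|_0$ is bounded away from zero on $\clO$.

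The next lemma reduces an error of size $\lambda^{-M}$ with a drift of size roughly $\lambda^{-M/2}$. The important point is that the loss in \eqref{eq:cost} does not depend on $M$.

\begin{Lemma}\label{lem:step}
For every integer $M\ge140$ there is $\Lambda(M)$ with the following property. Let $\lambda\ge\Lambda(M)$, $\theta=\lambda^{-3}$ and $I=[s,s+\theta]\subset[t_0,T]$. Let $u_s,\bar u_s\in\bH^\infty$ satisfy
\[
|\bar u_s|_5\le\lambda,\qquad|\bar u_s-u_*|_{-1}\le\eps_0/2,\qquad|u_s-\bar u_s|_5\le\lambda^{-M}.
\]
Then there is $b^1\in C_c^\infty((s,s+\theta);\clV)$ with
\begin{equation}\label{eq:cost}
\|b^1\|_{C^k(I\times\bT^3)}\le C(k,M)\,\lambda^{-M/2+60(k+1)}\qquad\text{for all }k\ge0,
\end{equation}
such that the solutions $u$ and $\bar u$ of \eqref{eq:proj} with these data, and with drifts $b^0+b^1$ and $b^0$ respectively, are smooth on $I$ and satisfy
\begin{equation}\label{eq:gain}
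\sup_I|u-\bar u|_4\le\lambda^{-M/4},\qquad|u_{s+\theta}-\bar u_{s+\theta}|_5\le\lambda^{-M-2}.
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:step}]
We shift time so that $s=0$. Constants may depend on $M$ but not on $\lambda$. Put
\[
\eps=\lambda^{-M/2},\qquad\Gamma=\lambda^{10},\qquad\delta=\Gamma^{-5},\qquad s_i=i\theta/4\quad(i=1,2,3),
\]
and note that $\eps\le\Gamma^{-7}$. Write $u_0-\bar u_0=\eps^2w^0$, so that $|w^0|_5\le1$. By Lemma~\ref{lem:short}(b), $\bar u$ is smooth on $I$ with $|\bar u|_5\les\lambda$ and $|\partial_t\bar u|_3\les\lambda^2$. In particular it stays in $\clO$. Let $\clU(t,s)$ be the propagator of the linearized operator
\[
\clA(t)w=\Delta w+L_{b^0_t-\bar u_t}w-L_w\bar u_t .
\]
By Lemma~\ref{lem:short}(a), it is bounded on $\bH^m$ for $0\le m\le5$, uniformly in $\lambda$.

\emph{Step 1: the linear problem.} We construct $\phi_1,\phi_2\in\bH^\infty$ such that
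\begin{equation}\label{eq:kicks}
(\phi_i,\bar u_{s_i})=0,\qquad\clU(s_2,0)w^0+\clU(s_2,s_1)\phi_1+\phi_2=0,\qquad|\phi_i|_{2+m}\le C_m\lambda^{4+2m}\quad(m\ge0).
\end{equation}
The role of $\phi_1$ is to correct the energy by changing the rate of dissipation. Let
\[
\zeta=\frac{\Pi_1\bar u_{s_1}}{|\Pi_1\bar u_{s_1}|_0^2}-\frac{\Pi_2\bar u_{s_1}}{|\Pi_2\bar u_{s_1}|_0^2},\qquad\zeta_t=\clU(t,s_1)\zeta,\qquad e(t)=(\zeta_t,\bar u_t).
\]
The field $\zeta$ is bounded in every $\bH^m$, and $e(s_1)=0$. The transport terms cancel by skew-symmetry, so $e'=-2(\nabla\zeta_t,\nabla\bar u_t)$. Hence $|e'(s_1)|=2|\nu_1-\nu_2|\ge2$ and $|e''|\les\lambda^2$. Since $\lambda^2\theta\to0$, we get $|e(s_2)|\ge\theta/4$ for large $\lambda$. Set
\[
\phi_1=c\,\zeta,\qquad c=-\frac{(\clU(s_2,0)w^0,\bar u_{s_2})}{e(s_2)},
\]
and define $\phi_2$ by the middle identity in \eqref{eq:kicks}. Then both orthogonality relations hold and $|c|\les\lambda^4$. The bounds in \eqref{eq:kicks} follow from Lemma~\ref{lem:short}(c).

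\emph{Step 2: the pulses.} Let $Y_{ij}=Y_j[\bar u_{s_i}]\phi_i$. These fields satisfy the same bounds as the $\phi_i$. For $j\le J$ choose $\chi_j\in C_c^\infty(0,1)$ with disjoint supports, such that $y_j=\chi_j^{(M)}$ satisfies $\int(y_j')^2=1$. Define
\[
a_t=\sum_{i=1}^2\sum_{j=1}^J\Big[y_j\Big(\frac{t-s_i}{\delta}\Big)X_j+y_j'\Big(\frac{t-s_i}{\delta}\Big)Y_{ij}\Big],\qquad b^1=\eps\dot a .
\]
Then \eqref{eq:cost} holds, and
\[
\sup_I|a|_5+\int_I|\dot a|_5\,dt\les\Gamma,\qquad\sup_I|b^1|_5\les\eps\Gamma^6\le\Gamma^{-1}.
\]
So $u$ is also smooth on $I$, with $|u|_5\les\lambda$. Since $\int y_j'y_j=\int y_j''y_j'=0$ and $\int y_j''y_j=-1$, Theorem~\ref{thm:bracket} gives
\begin{equation}\label{eq:loop}
\int_{s_i}^{s_i+\delta}L_{\dot a_t}L_{a_t}\bar u_{s_i}\,dt=\sum_j[L_{X_j},L_{Y_{ij}}]\bar u_{s_i}=\phi_i .
\end{equation}

\emph{Step 3: expansion in $\eps$.} The difference $W=u-\bar u$ solves
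\begin{equation}\label{eq:W}
\begin{aligned}
\partial_tW&=\Delta W+L_{b^0+b^1-u}W-L_W\bar u+\eps L_{\dot a}\bar u\\
&=\clA W+\eps L_{\dot a}\bar u+\eps L_{\dot a}W-L_WW .
\end{aligned}
\end{equation}
Let $w_t=\int_0^t\clU(t,s)L_{\dot a_s}\bar u_s\,ds$. Lemma~\ref{lem:short}(a), applied to the first line of \eqref{eq:W} and to $w$, gives
\[
\sup_I|W|_4\les\eps\Gamma^2,\qquad\sup_I|w|_4\les\Gamma^2 .
\]
This proves the first part of \eqref{eq:gain}. Duhamel's formula for the second line of \eqref{eq:W}, together with \eqref{eq:product}, now gives $|W-\eps w|_3\les\eps^2\Gamma^4$. Inserting this once more in the same formula, we obtain in $\bH^0$
\begin{equation}\label{eq:expansion}
W_{s_3}=\eps w_{s_3}+\eps^2\Big[\clU(s_3,0)w^0+\int_0^{s_3}\clU(s_3,s)\big(L_{\dot a}w-L_ww\big)\,ds\Big]+O(\eps^3\Gamma^6).
\end{equation}

\emph{Step 4: the first order term.} Say that a field $g$ has size $K$ if $|\partial_t^jg|_{2+m}\le C_{j,m}K\lambda^{2m+4j}$ on $[s_1,\theta]$ for all $j,m\ge0$. Sizes multiply under products, because $\bW^{2,2}$ is an algebra. By Lemma~\ref{lem:short}(c), $\bar u$ has size $\lambda$. Hence $\partial_t-\clA$ multiplies sizes by $\lambda^4$. If $Y$ is one of the fields $X_j,Y_{ij}$, then $Y$ has size $\lambda^4$ and $L_Y\bar u$ has size $\lambda^7$. Therefore, for $s\in[s_1,s_3]$,
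\[
\big|\partial_s^{M+1}\big(\clU(s_3,s)L_Y\bar u_s\big)\big|_0=\big|\clU(s_3,s)(\partial_s-\clA)^{M+1}L_Y\bar u_s\big|_0\les\lambda^{7+4(M+1)} .
\]
Each time profile in $\dot a$ has the form $\delta^M\partial_s^{M+1}[\chi((s-s_i)/\delta)]$ with $\chi\in C_c^\infty(0,1)$. Integrating by parts $M+1$ times gives
\begin{equation}\label{eq:first}
|w_{s_3}|_0\les\lambda^7(\delta\lambda^4)^{M+1}\le\eps\Gamma^{-1}.
\end{equation}

\emph{Step 5: the second order term.} A single integration by parts gives
\[
w_t=L_{a_t}\bar u_t-\int_0^t\clU(t,s)\big(L_a\partial_s\bar u-\clA L_a\bar u\big)\,ds .
\]
The support of $a$ has measure at most $2\delta$. Thus $\sup_I|w-L_a\bar u|_2\les\delta\Gamma^2$ and $\int_I|w|_2\,dt\les\delta\Gamma^2$. It follows that
\[
\int_I|L_ww|_0\,dt\les\delta\Gamma^4,\qquad\int_I|L_{\dot a}(w-L_a\bar u)|_0\,dt\les\delta\Gamma^3 .
\]
If $Y,Y'$ are among the fields $X_j,Y_{ij}$, then $|\partial_s(\clU(s_3,s)L_YL_{Y'}\bar u_s)|_0\les\lambda^2\Gamma^2$. On $[s_i,s_i+\delta]$ we may therefore replace $\clU(s_3,s)$ and $\bar u_s$ by their values at $s_i$, at a cost $O(\delta\Gamma^3)$. By \eqref{eq:loop}, the square bracket in \eqref{eq:expansion} equals
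\[
\clU(s_3,0)w^0+\clU(s_3,s_1)\phi_1+\clU(s_3,s_2)\phi_2+O(\delta\Gamma^4),
\]
and this is $O(\Gamma^{-1})$ by \eqref{eq:kicks}.

Together with \eqref{eq:expansion} and \eqref{eq:first}, we have shown that $|W_{s_3}|_0\les\eps^2\Gamma^{-1}$. On $[s_3,\theta]$ the first line of \eqref{eq:W} has no source. Lemma~\ref{lem:short}(a) then gives $|W_\theta|_5\les\theta^{-5/2}\eps^2\Gamma^{-1}=\lambda^{-M-5/2}$, which implies \eqref{eq:gain} for large $\lambda$.
\end{proof}

\subsection{Correction sequence}

We apply Lemma~\ref{lem:step} on consecutive intervals accumulating at $T$, while $M$ slowly tends to infinity.

\begin{Proposition}\label{prop:shadow}
Let $(V,b^0)$ be a formal solution and let $t_1$ be close enough to $T$. There is $t_2\in(t_1,T)$ such that the solution $\bar u$ of \eqref{eq:proj} with drift $b^0$ and $\bar u_{t_1}=V_{t_1}$ is smooth on $[t_1,t_2]$, and the following holds. For every $u_{t_2}\in\bH^\infty$ in some $\bH^5$-neighborhood of $\bar u_{t_2}$, there is $b^1\in C^\infty([t_2,T];\clV)$, zero near $t_2$ and flat at $t=T$, such that the solution $u$ with drift $b^0+b^1$ is smooth on $[t_2,T)$ and
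\[
|u_t-V_t|_4=O\big((T-t)^M\big)\qquad\text{for every }M.
\]
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{prop:shadow}]
Let $\lambda_n=(T-t_n)^{-A}$ and $t_{n+1}=t_n+\lambda_n^{-3}$. Then $t_n\uparrow T$, and $\lambda_{n+1}\le2\lambda_n$ if $t_1$ is close to $T$. Let $\bar u^n$ be the solution on $I_n=[t_n,t_{n+1}]$ with drift $b^0$ and datum $V_{t_n}$, so that $\bar u=\bar u^1$. The difference $\bar u^n-V$ solves a linear equation as in Lemma~\ref{lem:short}(a), whose source is minus the residual of $V$. Therefore $\sup_{I_n}|\bar u^n-V|_5=O(\lambda_n^{-M})$ for every $M$.

We enlarge $\Lambda(M)$, independently of $t_1$, so that $\lambda_n\ge\Lambda(M)$ implies
\[
\sup_{I_n}|\bar u^n-V|_5\le\lambda_n^{-M-2},\qquad2\lambda_n^{-M-2}\le\lambda_{n+1}^{-M-1},
\]
and so that the right hand side of \eqref{eq:cost} is at most $\lambda_n^{-M/4}$ whenever $k+1\le M/300$. We take $t_1$ so close to $T$ that $\lambda_1\ge\Lambda(140)$, and that $|V_t|_5\le(T-t)^{-A}$ and $|V_t-u_*|_{-1}\le\eps_0/2$ on $[t_1,T)$. Whenever $\lambda_n\ge\Lambda(M)$, Lemma~\ref{lem:step} then provides a drift on $I_n$ for which
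\begin{equation}\label{eq:induction}
|u_{t_n}-V_{t_n}|_5\le\lambda_n^{-M}\quad\Longrightarrow\quad|u_{t_{n+1}}-V_{t_{n+1}}|_5\le\lambda_{n+1}^{-M-1}.
\end{equation}

Let $M_2=140$. The set $\{|u_{t_2}-V_{t_2}|_5<\lambda_2^{-M_2}\}$ is a neighborhood of $\bar u_{t_2}$. Put $M_{n+1}=M_n+1$ if $\lambda_{n+1}\ge\Lambda(M_n+1)$, and $M_{n+1}=M_n$ otherwise. Then $M_n\to\infty$, and \eqref{eq:induction} can be applied with $M=M_n$ for every $n\ge2$. The resulting drifts have compact support inside their intervals, so they join to a smooth drift $b^1$ on $[t_2,T)$. On $I_n$ we have
\[
|u-V|_4\le2\lambda_n^{-M_n/4},\qquad\|b^1\|_{C^k}\le\lambda_n^{-M_n/4}\quad\text{if }k+1\le M_n/300 .
\]
Hence $|u-V|_4$ and every derivative of $b^1$ vanish faster than any power of $T-t$.
\end{proof}

It remains to connect an arbitrary datum to this solution.

\begin{Theorem}\label{thm:blowup}
Let $u_0\in\clV$ be non-constant and let $T>0$. There are $b\in C^\infty([0,T];\clV)$ and $T^*\in(0,T]$ such that the solution of \eqref{eq:NS} is smooth on $[0,T^*)$, satisfies the energy equality \eqref{eq:energy} there, and
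\[
\limsup_{t\uparrow T^*}\|u_t\|_{L^\infty}=\infty .
\]
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
By a Galilean transformation we may assume that $u_0\in\bH^\infty\setminus\{0\}$. Take the formal solution from Proposition~\ref{prop:formal} with $3\eta<e^{-T}|u_0|_0$. Let $t_1,t_2,\bar u$ be as in Proposition~\ref{prop:shadow}, with $t_1$ so close to $T$ that $V_{t_1}\neq0$.

By Proposition~\ref{prop:steer}, there are smooth drifts $\beta^n$ supported in $(0,t_1)$ such that all Leray solutions from $u_0$ are within $1/n$ of $V_{t_1}$ in $\bH^0$ at time $t_1$. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Define
\[
\hat b^n_t=\beta^n_t+\chi\big(n(t-t_1)\big)b^0_t,\qquad t\in[0,T],
\]
and let $u^n$ be the maximal smooth solution with this drift. If some $u^n$ fails to be smooth on $[0,t_2]$, it becomes unbounded and the theorem is proved. We may thus assume that all $u^n$ are smooth there.

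Apply Lemma~\ref{lem:relative} on $[t_1,t_2]$ with $U=\bar u$. The residual is bounded and supported in an interval of length $1/n$. So $u^n\to\bar u$ in $C([t_1,t_2];\bH^0)\cap L^2(t_1,t_2;\bH^1)$. Along a subsequence, $u^n_s\to\bar u_s$ in $\bH^1$ for some $s\in(t_1,t_2)$, and for large $n$ the drift equals $b^0$ on $[s,T]$. By the stability of strong solutions in $\bH^1$ and parabolic smoothing, $u^n_{t_2}$ is bounded in $\bH^6$. By interpolation, $u^n_{t_2}\to\bar u_{t_2}$ in $\bH^5$.

Fix a large $n$. Let $b^1$ be the drift given by Proposition~\ref{prop:shadow} for the datum $u^n_{t_2}$, extended by zero to $[0,t_2]$. Then $b=\hat b^n+b^1$ is smooth on $[0,T]\times\bT^3$. The corresponding solution is smooth on $[0,T)$, and $\|u_t-V_t\|_{L^\infty}\to0$ as $t\uparrow T$. Since $V$ is unbounded, so is $u$.
\end{proof}

\begin{Remark}
For the solutions of Proposition~\ref{prop:shadow} built on Proposition~\ref{prop:formal}, the only singular point is $(T,0)$, and the total drift $b^0+b^1$ is flat there. At the singular point, the coefficients of \eqref{eq:NS} thus agree to infinite order with those of the unforced Navier-Stokes equation.
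\end{Remark}

\appendix

\section{A priori estimates}\label{sec:apriori}

The first estimate is the usual weak-strong stability. Its constant does not involve the drift.

\begin{Lemma}\label{lem:relative}
Let $u$ be a Leray solution with smooth drift $b$, let $U\in C^1([0,T];\bH^\infty)$, and let $R=\partial_tU-\Delta U-L_{b-U}U$. Then
\[
\clE_t(u\,|\,U_t)+2\int_0^t|\nabla(u-U)|_0^2\,ds\le\exp\Big(2\int_0^t\|\nabla U\|_{L^\infty}ds\Big)\Big(|u_0-U_0|_0+\int_0^t|R|_0\,ds\Big)^2 .
\]
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:relative}]
Let $y(t)$ be the left hand side and $w=u-U$. Testing the equation for $u$ with $U$, the terms containing $b$ cancel, and we find $y'=-2(w,w\cdot\nabla U)-2(R,w)$. By \eqref{eq:relative}, $|w|_0^2\le y$. Hence $y'\le2\|\nabla U\|_{L^\infty}y+2|R|_0\sqrt y$, and Gronwall's lemma applies.
\end{proof}

\begin{Lemma}\label{lem:short}
Let $\lambda$ be large, $\theta=\lambda^{-3}$ and $I=[0,\theta]$. All fields below are smooth and divergence-free, and all constants are independent of $\lambda$.
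\begin{enumerate}
\item If $|X|_5+|Y|_5\les\lambda$ on $I$, then the propagator of $\partial_tw=\Delta w+L_Xw+L_wY$ from time $s$ to time $t$ has norm $\les(t-s)^{-(m'-m)/2}$ in $\clL(\bH^m,\bH^{m'})$, for $0\le m\le m'\le5$.
\item If $|u_0|_5+\sup_I|b|_5\les\lambda$, then the solution of \eqref{eq:proj} is smooth on $I$, with $|u|_5\les\lambda$ and $|\partial_tu|_3\les\lambda^2$.
\item Suppose in addition that $b$ and its space-time derivatives are bounded independently of $\lambda$. Then
\[
|\partial_t^ju_t|_{2+m}\le C_{j,m}\lambda^{1+2m+4j}\qquad\text{for }t\ge\theta/4 .
\]
Moreover, solutions of the equation in {\rm(a)} with $X=b-u$ and $Y=-u$ satisfy $|w_t|_{2+m}\le C_m\lambda^{2m}|w_s|_2$ for $t-s\ge\theta/4$.
\end{enumerate}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:short}]
All the equations have the form $\partial_tw=\Delta w+P\dv F$, for which
\[
\frac{d}{dt}|w|_m^2+|w|_{m+1}^2\le|F|_m^2 .
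\]
In (a), $|F|_m\les\lambda|w|_m$ for $m\le5$. With suitable constants $c_k>0$, the function $y(t)=\sum_{k=m}^{m'}c_k(t-s)^{k-m}|w_t|_k^2$ then satisfies $y'\les\lambda^2y$. Since $\lambda^2\theta\le1$, this proves (a).

In (b), $\frac d{dt}|u|_5^2\les(|u|_5+|b|_5)^2|u|_5^2$. Since $\lambda^2\theta\to0$, the bound on $u$ persists on $I$. The bound on $\partial_tu$ follows from the equation.

For (c) we use the tame estimate $|gh|_m\le C_m(|g|_2|h|_m+|g|_m|h|_2)$, $m\ge2$. For the equation of $u$ it gives $|F|_m\le C_m\lambda|u|_m$, so the weighted sum above yields $|u_t|_{2+m}\le C_m\lambda t^{-m/2}$. For the linear equation it then gives
\[
|F|_{2+m}\le C_m\lambda\big(|w|_{2+m}+(t-s)^{-m/2}|w|_2\big),
\]
and the same argument yields $|w_t|_{2+m}\le C_m(t-s)^{-m/2}|w_s|_2$. Finally $\theta^{-1/2}\le\lambda^2$, and the time derivatives of $u$ are estimated from \eqref{eq:proj} by induction on $j$.
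\end{proof}

\end{document}
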